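# The universal consequences of parameter-free existential induction in linear arithmetic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hetzl and Vierling proved that the parameter-free ∃₁ induction *rule* does not prove certain weak cancellation laws of addition, and conjectured the same for the induction *schema*. We determine all universal consequences of the schema, over the recursion equations for addition extended by any selection of commutativity, associativity, cancellation and the left successor law. These consequences have an explicit axiomatization in which each added axiom needs only one quantifier-free induction. We also separate the schema from the rule and give exact criteria for refutability by clause set cycles. Together, these results prove all five conjectures left open in their paper.

## 1. Introduction

### 1.1 Setting

Let $L=\{0,s,p,+\}$. Axioms are read as universal closures, and "open" means quantifier-free. As in [HV], the theory $B$ has the axioms
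$$s0\ne0,\qquad p0=0,\qquad psx=x,\qquad x+0=x,\qquad x+sy=s(x+y).$$
Put $\bar k=s^k0$, $0x=0$ and $(i+1)x=x+ix$. Throughout, $\Sigma$ is an arbitrary subset of the following laws:

- **Suc:** $sx+y=s(x+y)$.
- **Com:** $x+y=y+x$.
- **Ass:** $x+(y+z)=(x+y)+z$.
- **Can:** $x+y=x+z\to y=z$.

The last three are called B2, B3 and B4 in [HV].

An $L$-formula $\varphi(x)$ with no other free variables is *$T$-inductive* if $T$ proves $\varphi(0)$ and $\varphi(x)\to\varphi(sx)$. We consider three forms of induction, in decreasing order of strength.

- The **schema** $\mathrm I\exists_1^-$ consists of the sentences $\varphi(0)\wedge\forall x(\varphi(x)\to\varphi(sx))\to\forall x\varphi(x)$, for existential $L$-formulas $\varphi(x)$ with no other free variables.
- $T^R$ is the closure of $T$ under the nested **rule**. It is obtained by repeatedly adding $\forall x\varphi$ for every existential $\varphi(x)$ that is inductive in the theory obtained so far.
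- $T_\eta$ is $T$ together with $\varphi(\eta)$ for every existential $T$-inductive $\varphi(x)$, where $\eta$ is a new constant.

The last theory captures **clause set cycles**, an abstraction of cycle detection in automated inductive theorem provers. For finite universal $T$ and open $\theta(x)$, the clause form of $T+\neg\theta(\eta)$ is refuted by an $L$ clause set cycle if and only if $T_\eta\vdash\theta(\eta)$ [HV, §3.3].

### 1.2 Previous results

For $k\ge0$ and $0<n<m$, let $E_{k,n,m}$ be the formula
$$nx+\overline{(m-n)k}=mx\ \to\ x=\bar k .$$
The main independence theorem of [HV] is
$$(B+\mathrm{Com}+\mathrm{Ass})^R\nvdash E_{k,n,m}.$$
That paper also proves $(B+\mathrm{Ass})^R\nvdash\mathrm{Com}$. It shows that the models used for these results fail the schema, and it leaves five conjectures open.

| | Conjecture | Location in [HV] |
|---|---|---|
| I | $B+\mathrm{Com}+\mathrm{Ass}+\mathrm I\exists_1^-\nvdash E_{k,n,m}$ | §3.3.2 |
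| II | $B+\mathrm I\exists_1^-\nvdash x+(x+x)=(x+x)+x$ | §3.3.2 |
| III | $(B+\mathrm{Com})^R\nvdash\mathrm{Ass}$ | §4.3 |
| IV | In some language, some clause set $\mathcal D(\eta)$ is inconsistent with $\mathrm I\exists_1^-$ but consistent with $\varnothing^R$ | §3.3.3 |
| V | $B_\eta\nvdash 0+(\eta+\eta)=\eta+\eta$ | §3.3.1 |

Write IOpen for open induction *with* parameters. Shoenfield's theorem ([Sh], as stated in [HV, §2.2]) says that $B+\mathrm{IOpen}$ is equivalent to $B+\mathrm{Com}+\mathrm{Ass}+\mathrm{Can}$ together with $x=0\vee x=spx$.

Later work includes Vierling's thesis [V], whose full text I have not consulted, and Hetzl and Weiser's classification of subsystems of open induction with parameters [HW]. The latter still cites the bound of [HV] for clause set cycles. I know of no earlier solution of any of I–V.

### 1.3 New results

Let $B_0$ be $B$ together with
$$(\mathrm P)\ \ x=0\vee x=spx,\qquad(\mathrm N_k)\ \ s^kx\ne x\ \ (k\ge1),\qquad(\mathrm V_k)\ \ \bar k+x=s^kx\ \ (k\ge0).$$
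Let Pow be the set of equations $ix+jx=(i+j)x$ for $i,j\ge1$. Define the universal theory
$$U_\Sigma=\begin{cases}B_0+\Sigma&\text{if }\Sigma\subseteq\{\mathrm{Can}\},\\ B_0+\Sigma+\mathrm{Pow}&\text{otherwise.}\end{cases}$$

**Theorem 1 (main theorem).** *For every $\Sigma$, every existentially closed model of $U_\Sigma$ satisfies $\mathrm I\exists_1^-$. For every open formula $\theta$, in any number of variables,*
$$B+\Sigma+\mathrm I\exists_1^-\vdash\theta\quad\Longleftrightarrow\quad(B+\Sigma)^R\vdash\theta\quad\Longleftrightarrow\quad U_\Sigma\vdash\theta .$$

This strengthens the theorem of [HV] in two ways. It replaces the rule by the schema, and it replaces one family of unprovable formulas by a description of all unprovable universal formulas.

**Corollary 2.** *Conjectures I, II and III hold. More precisely:*

1. $B+\mathrm{Com}+\mathrm{Ass}+\mathrm I\exists_1^-\nvdash E_{k,n,m}$.
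2. $B+\mathrm{Can}+\mathrm I\exists_1^-\nvdash x+(x+x)=(x+x)+x$.
3. $B+\mathrm{Com}+\mathrm{Can}+\mathrm I\exists_1^-\nvdash\mathrm{Ass}$.
4. $B+\mathrm{Ass}+\mathrm{Can}+\mathrm I\exists_1^-\nvdash\mathrm{Com}$.
5. *$B+\mathrm{IOpen}+\mathrm I\exists_1^-$ has the same universal consequences as $B+\mathrm{IOpen}$. It does not prove $x+x\ne s(y+y)$.*

The agreement between schema and rule in Theorem 1 does not extend to $\forall\exists$ sentences.

**Theorem 3.** *Some $\forall\exists$ sentence is provable in $B+\mathrm I\exists_1^-$ but not in $(B+\mathrm{Com}+\mathrm{Ass})^R$. Conjecture IV holds, already in the language $L$.*

Finally, we obtain exact criteria for clause set cycles.

**Theorem 4.** *Let $\theta(x)$ be open.*

*(a) $B_\eta\vdash\theta(\eta)$ if and only if $\theta(\eta)$ follows from $B$ and the instances of $(\mathrm P)$, $(\mathrm N_k)$, $(\mathrm V_k)$ at the terms $p^j\eta$, $j\ge0$. In particular, Conjecture V holds.*

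*(b) If $\Sigma$ contains Suc or Com, then $(B+\Sigma)_\eta\vdash\theta(\eta)$ if and only if $U_\Sigma\vdash\theta(x)$.*

**Sources of the methods.** Proving conservation through existentially closed models is a standard method; compare [A]. Section 5 extends an idea from [HV, §4.2], extrapolation from two solutions of a formula, to solutions with nonstandard witnesses. Lemma 10 adapts the familiar wreath-product construction of roots; compare [N]. Lemma 11 amalgamates monoids by extending their actions, in the spirit of Hall [Ha].

## 2. Preliminaries

**Lemma 5.** *Every axiom of $U_\Sigma$ outside $B+\Sigma$ is an open $(B+\Sigma)$-inductive formula.*

*Proof.* $B$ proves that $s$ is injective and that $0$ is not a successor. With the recursion equations, this makes (P), $(\mathrm N_k)$ and $(\mathrm V_k)$ $B$-inductive.

If $\mathrm{Ass}\in\Sigma$, then $B+\Sigma$ proves Pow outright. If $\Sigma$ contains Suc or Com, then $B+\Sigma$ proves Suc, and hence $i(sx)=s^i(ix)$. Replacing $x$ by $sx$ therefore applies $s^{i+j}$ to both sides of $ix+jx=(i+j)x$. Both sides are $0$ at $x=0$. ∎

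### Existentially closed models

A model $M$ of a universal theory $U$ is *existentially closed* (e.c.) if every existential sentence with parameters in $M$ that holds in some extension $M'\models U$ already holds in $M$. We use two standard facts [Ho, Chapter 8].

- **(E1)** Every model of $U$ extends to an e.c. model of $U$.
- **(E2)** If $M$ is e.c., $\varphi(x)$ is existential and $M\models\neg\varphi(a)$, then some existential $\psi(x)$ satisfies $M\models\psi(a)$ and $U\vdash\psi\to\neg\varphi$.

For (E2), apply compactness to the inconsistent theory $U+\mathrm{Diag}(M)+\varphi(a)$.

It suffices to prove the first assertion of Theorem 1. Indeed, Lemma 5 gives both right-to-left implications. If $U_\Sigma\nvdash\theta$, extend a countermodel to an e.c. model. This model still falsifies the open formula $\theta$, and by the first assertion it satisfies $B+\Sigma+\mathrm I\exists_1^-$.

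### Tails

In a model of $B$, we identify the values of the numerals with $\mathbb N$ and call the other elements *nonstandard*. A *free $\mathbb Z$-set* is a set with a permutation $s$ that has no finite cycles. The *row* of an element $u$ is the map $v\mapsto u+v$.

**Lemma 6.** *The models of $B_0$ are exactly the structures $\mathbb N\sqcup S$, with the usual operations on $\mathbb N$, in which:*

- *$S$ is a free $\mathbb Z$-set, and $p=s^{-1}$ on $S$;*
- *$n+x=x+n=s^nx$ for all $n\in\mathbb N$ and all $x$;*
- *the row of each $u\in S$ restricts to a $\mathbb Z$-equivariant map $S\to S$.*

*Such a model satisfies Can if and only if $S$ satisfies*

$(\dagger)$ *for each $u$, the row of $u$ is injective and its image avoids the orbit of $u$.*

We call $S$ the *tail* of the model.

*Proof.* In a model of $B_0$, the first item follows from (P) and $(\mathrm N_k)$, and the second from $B$ and $(\mathrm V_k)$. For $v\in S$ we have $u+v=s^k(u+p^kv)$ for all $k$, so $u+v$ is nonstandard. Equivariance is the last axiom of $B$. Conversely, the three items give each axiom of $B_0$ directly.

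Assume Can. If $u+v=s^zu$ with $u,v\in S$, then $u+s^{-z}v=u+0$, which is impossible. So $(\dagger)$ holds. Conversely, rows of standard elements are injective, and the row of $u\in S$ maps $\mathbb N$ injectively into the orbit of $u$. Hence $(\dagger)$ implies Can. ∎

### Supports

Suppose that $N\models B$ and $N\models\varphi(c)$, with $\varphi$ existential. Fix witnesses. Let $F$ be the finite set of nonstandard values taken by the subterms of the matrix of $\varphi$. We call $F$ a *support* of $\varphi(c)$. Induction on terms gives the following observation.

**(S)** Let $N'$ be an $L$-structure whose domain contains $N$. Suppose it agrees with $N$ on $0,s,p$ and on all sums $x+y$ with $x\in\mathbb N\cup F$ and $y\in N$. Then $N'\models\varphi(c)$.

## 3. Theorem 1 when $\Sigma\subseteq\{\mathrm{Can}\}$

In this case, rows of different nonstandard elements can be chosen independently. This lets us realize two existential conditions far apart in one orbit.

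**Proposition 7.** *If $\Sigma\subseteq\{\mathrm{Can}\}$, every e.c. model $M=\mathbb N\sqcup S$ of $U_\Sigma$ satisfies $\mathrm I\exists_1^-$.*

*Proof.* Suppose that the existential formula $\varphi(x)$ holds at $0$ and is preserved by $s$ in $M$, but fails at $a$. Then $a\in S$. Choose $\psi$ by (E2).

Let $N_1$ be a copy of $M$, with $a_1$ the copy of $a$. Since $\varphi$ holds at all standard elements of $M$, compactness gives $N_2\models U_\Sigma$ with a nonstandard element $c$ satisfying $\varphi$. Take the tails $S,S_1,S_2$ of $M,N_1,N_2$ pairwise disjoint. Choose supports $F_1\subseteq S_1$ of $\psi(a_1)$ and $F_2\subseteq S_2$ of $\varphi(c)$.

Glue $S_1$ to $S_2$ along one orbit by identifying $s^za_1$ with $s^{z+k}c$ for all $z\in\mathbb Z$. Since $F_1$ and $F_2$ are finite, we can choose $k\ge0$ so large that they remain disjoint. Let $S'$ be the disjoint union of this glued set, $S$, and $|N_1|+|N_2|$ new free orbits.

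Define the row of each $u\in S'$ on $S'$ as follows.

- If $u\in S$, define it on $S$ as in $M$.
- If $u\in F_i$, define it on $S_i$ as in $N_i$.
- Map all orbits on which the row is still undefined equivariantly onto pairwise distinct new orbits, none of which contains $u$.

Each $u$ receives at most one prescription from the first two items, and there are enough new orbits for the third. If $\mathrm{Can}\in\Sigma$, the resulting rows satisfy $(\dagger)$. By Lemma 6, $M'=\mathbb N\sqcup S'$ is a model of $U_\Sigma$ extending $M$.

By (S), $M'\models\varphi(c)\wedge\psi(s^kc)$. As $M$ is e.c., some $c'\in M$ satisfies $\varphi(c')\wedge\psi(s^kc')$ in $M$. But $s$ preserves $\varphi$ in $M$, so $s^kc'$ satisfies both $\varphi$ and $\psi$. This contradicts the choice of $\psi$. ∎

## 4. Extension lemmas

In Sections 4 and 5 we assume $\Sigma\not\subseteq\{\mathrm{Can}\}$. Then $U_\Sigma$ proves Suc. This is clear if $\Sigma$ contains Suc or Com. With Ass we have
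$$sx+y=(x+\bar1)+y=x+(\bar1+y)=x+sy=s(x+y).$$

### 4.1 Algebraic preparation

Let $\Gamma$ be an abelian group. A *$\Gamma$-magma* is a set $Q$ with a free $\Gamma$-action $\oplus$ and a binary operation $+$ such that
$$(u\oplus\gamma)+(v\oplus\delta)=(u+v)\oplus(\gamma+\delta).\tag{1}$$
Call $Q$ *admissible* if it satisfies:

- Pow, where $1u=u$;
- those of Com and Ass that belong to $\Sigma$;
- condition $(\dagger)$ for $\Gamma$-orbits, if $\mathrm{Can}\in\Sigma$.

An equivariant map of free $\Gamma$-sets is injective exactly when it is injective on orbits. Thus $(\dagger)$ depends only on the operation induced on orbits.

By Lemma 6, **the models of $U_\Sigma$ are exactly the structures $\mathbb N\sqcup S$ with $S$ an admissible $\mathbb Z$-magma**, where $u\oplus z=s^zu$. Instances of Suc, Com and Ass with a standard argument hold automatically, by (1) and $n+x=x+n=s^nx$. An embedding of tails extends to an embedding of models.

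For a nonstandard element $b$ of a model of $U_\Sigma$, the substructure generated by $b$ is
$$\langle b\rangle=\mathbb N\cup\{s^z(ib):z\in\mathbb Z,\ i\ge1\}.$$
By Suc and Pow, $s^z(ib)+s^w(jb)=s^{z+w}((i+j)b)$. Hence $\langle b\rangle$ is a commutative monoid and a model of $U_{\Sigma\cup\{\mathrm{Com},\mathrm{Ass}\}}$.

If $C\models B_0$ is a commutative monoid, let $h:C\to G(C)$ be its group completion. Thus $h(x)=h(y)$ if and only if $t+x=t+y$ for some $t\in C$. By $(\mathrm N_k)$, the element $h(1)$ has infinite order. We therefore regard $\mathbb Z$ as a subgroup of $G(C)$, with $h$ the identity on $\mathbb N$. If $C\models\mathrm{Can}$, then $h$ is injective.

The next two lemmas construct models with and without associativity.

**Lemma 8.** *Let $X$ be a nonempty free $\mathbb Z$-set, and let $\mathcal F$ be a set of equivariant maps $X\to X$. Assume that these maps commute if $\mathrm{Com}\in\Sigma$, and that they are injective but not surjective if $\mathrm{Can}\in\Sigma$. Then*
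$$S(\mathcal F)=\{s^zf_1\cdots f_r:z\in\mathbb Z,\ r\ge1,\ f_i\in\mathcal F\}$$
*is an admissible $\mathbb Z$-magma under composition.*

*Proof.* The action $f\mapsto s^zf$ is free because $X$ is nonempty and free. Equivariance gives (1). Composition is associative, which gives Pow, and it is commutative if the generators commute.

Suppose $\mathrm{Can}\in\Sigma$. Every element of $S(\mathcal F)$ is then injective and not surjective. So $fg=fg'$ implies $g=g'$. Also, $fg=s^zf=fs^z$ would make $g=s^z$ surjective. This proves $(\dagger)$. ∎

**Lemma 9.** *Suppose $\mathrm{Ass}\notin\Sigma$. Let $M,N\models U_\Sigma$ intersect in a common substructure $A$, and suppose $A+(N\setminus A)\subseteq N\setminus A$. Then $M$ and $N$ have a common extension satisfying $U_\Sigma$.*

*Proof.* The union of the two tails is a free $\mathbb Z$-set with a partial operation that has the following properties.

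1. Its domain is a symmetric union of products of orbits, and (1) holds on that domain.
2. Every element lies in a subset on which the operation is total, which is closed under it, and which satisfies Pow.
3. Com and $(\dagger)$, if required by $\Sigma$, hold wherever the sums are defined.

In item 3, the only point not inherited directly from $M$ or $N$ is injectivity of the row of an element of $A$. That row maps $M$ injectively into $M$, and $N\setminus A$ injectively into $N\setminus A$. It is therefore injective.

Consider each pair of orbits $(O,O')$ whose sum is undefined, using unordered pairs if $\mathrm{Com}\in\Sigma$. For each such pair, add a new copy of the $\mathbb Z$-magma $\mathbb N_{>0}\times\mathbb Z$, with coordinatewise addition and $s$ acting on the second coordinate. Choose $o\in O$ and $o'\in O'$, and put
$$s^zo+s^wo'=(1,z+w)$$
in that copy. If $\mathrm{Com}\in\Sigma$, give the reversed sum the same value.

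Properties 1–3 persist. In particular, within any old row, distinct newly treated orbits go to distinct new copies. Repeat this step $\omega$ times. The union has a total operation and is admissible. ∎

### 4.2 Adjoining roots

If $M=\mathbb N\sqcup S$ is associative, write $\widetilde M=\mathbb Z\sqcup S$ for the monoid obtained by setting $z+u=u+z=s^zu$ for $z\in\mathbb Z$ and $u\in S$. It is a free $\mathbb Z$-set. If $M\models\mathrm{Can}$, all rows of $\widetilde M$ are injective, by $(\dagger)$.

**Lemma 10.** *Let $M\models U_\Sigma$, let $a\in M$ be nonstandard, and let $d\ge1$. Some extension of $M$ satisfying $U_\Sigma$ contains an element $b$ with $db=a$.*

*Proof.* First suppose $\mathrm{Ass}\in\Sigma$. Let $X=\widetilde M\times\{0,\dots,d-1\}$, with $s$ acting on the first coordinate. For $u\in\widetilde M$, define
$$\ell_u(y,i)=(u+y,i),\qquad g(y,i)=\begin{cases}(y,i+1)&i<d-1,\\(a+y,0)&i=d-1.\end{cases}$$
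Let $\mathcal F=\{\ell_u:u\in S\}\cup\{g\}$. These maps are equivariant, and none takes the value $(0,0)$. They commute if $\mathrm{Com}\in\Sigma$ and are injective if $\mathrm{Can}\in\Sigma$. So Lemma 8 applies.

The map $u\mapsto\ell_u$ embeds $S$ in $S(\mathcal F)$; evaluation at $(0,0)$ shows that it is injective. Since $g^d=\ell_a$, we can take $b=g$.

Now suppose $\mathrm{Ass}\notin\Sigma$. Apply the construction above to $A=\langle a\rangle$, with $\Sigma\cup\{\mathrm{Com},\mathrm{Ass}\}$ in place of $\Sigma$. Call the resulting model $N$, and arrange that $N\cap M=A$.

Each element of the tail of $N$ has the form $\ell_ug^i$ with $u\in\widetilde A$ and $0\le i<d$, where $u$ lies in the tail of $A$ if $i=0$. This map shifts the second coordinate by $i$ modulo $d$, so it belongs to $A$ exactly when $i=0$. Hence $A+(N\setminus A)\subseteq N\setminus A$, and Lemma 9 applies. ∎

### 4.3 Making an element act by translation

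A standard number acts on the tail by a translation, and acts the same way from both sides. The next lemma gives a nonstandard element this behaviour on a newly attached part of the model.

**Lemma 11.** *Let $M=\mathbb N\sqcup S\models U_\Sigma$, let $b\in S$, and let $A=\langle b\rangle$. There are an abelian group $\Gamma\supseteq\mathbb Z$ and an additive map $h:A\to\Gamma$, equal to the identity on $\mathbb N$, with the following property.*

*For every admissible $\Gamma$-magma $Q$, there are an extension $M'\models U_\Sigma$ of $M$ and an injective additive map $e:Q\to M'\setminus M$ such that*
$$x+e(u)=e(u)+x=e(u\oplus h(x))\qquad(x\in A,\ u\in Q).\tag{2}$$

*Proof.* **Case 1: $\mathrm{Ass}\notin\Sigma$, or both Ass and Com belong to $\Sigma$.**

Put $C=A$ in the first situation and $C=M$ in the second. In either situation $C$ is a commutative monoid. Let $h:C\to\Gamma=G(C)$ be its group completion.

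Given $Q$, put $N=C\sqcup Q$. Keep the operations of $C$ and the addition of $Q$. For $x\in C$ and $u\in Q$, set
$$su=u\oplus1,\qquad pu=u\oplus(-1),\qquad x+u=u+x=u\oplus h(x).$$
The tail of $N$ is a $\mathbb Z$-magma. It satisfies Pow because both $C$ and $Q$ do. It is commutative if $Q$ is.

It is also associative if $Q$ is. Indeed, consider a triple with at least one entry in $Q$. Both bracketings equal the sum of its $Q$-entries, in order, translated by the sum of the $h$-values of its other entries.

Suppose $\mathrm{Can}\in\Sigma$. The row of $x\in C$ maps $C$ injectively into $C$ and permutes $Q$. The row of $u\in Q$ maps $C$ injectively into the $\Gamma$-orbit of $u$, because $h$ is injective and the action is free. By $(\dagger)$, it maps $Q$ injectively outside that orbit. So $N\models\mathrm{Can}$.

Thus $N\models U_\Sigma$. If $C=M$, take $M'=N$. Otherwise obtain $M'$ from Lemma 9. In both situations, $e$ is the inclusion.

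**Case 2: $\mathrm{Ass}\in\Sigma$ and $\mathrm{Com}\notin\Sigma$.**

Let $h:A\to\Gamma=G(A)$ be the group completion, and let $Q$ be given. We construct a set on which $M$ and $Q$ act compatibly, and then apply Lemma 8.

*Step 1: inverting the action of $A$.* An *$M$-set* will mean a set $X$ with a left action of the monoid $M$ such that:

- $1$ acts as a permutation $s$ without finite cycles;
- if $\mathrm{Can}\in\Sigma$, every element of $M$ acts injectively.

Since $1$ is central, every element of $M$ acts $\mathbb Z$-equivariantly. The set $\widetilde M$ is an $M$-set, and disjoint unions of $M$-sets are $M$-sets. If $X$ is an $M$-set, so is $X^\infty$, the set of sequences in $X$ modulo eventual equality, with the coordinatewise action. Define
$$\widehat X=\{[\xi_n]_n\in X^\infty:\xi_{n+1}=b\cdot\xi_n\text{ for all large }n\},$$
and define $\lambda:X\to\widehat X$ by $\lambda(\xi)=[(nb)\cdot\xi]_n$.

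Since $A$ is commutative, $\widehat X$ is $A$-stable and $\lambda$ is $A$-equivariant. The element $1$ acts bijectively on $\widehat X$. So does $b$, which acts as the shift of sequences. Hence every element of $A$ acts bijectively on $\widehat X$, and the action extends uniquely to $\Gamma$. If $\mathrm{Can}\in\Sigma$, then $\lambda$ is injective.

Call $Y\subseteq X$ a *$\Gamma$-subset* if every element of $A$ maps $Y$ bijectively onto itself. Then $Y$ is a $\Gamma$-set, and $\lambda|_Y$ is injective and $\Gamma$-equivariant. Consequently $\widehat X\setminus\lambda(Y)$ is a $\Gamma$-subset of $X^\infty$.

*Step 2: sets on which $Q$ acts.* For a $\Gamma$-set $W$, let $Q\otimes W$ be the quotient of $Q\times W$ by
$$(u\oplus\gamma)\otimes w=u\otimes(\gamma\cdot w).$$
The group $\Gamma$ acts on it through either factor. Fix a set $J$ of orbit representatives of $Q$. Since the action on $Q$ is free, $(j,w)\mapsto j\otimes w$ identifies $J\times W$ with $Q\otimes W$.

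For $u\in Q$, define $\tau_u:W\sqcup(Q\otimes W)\to Q\otimes W$ by
$$\tau_u(w)=u\otimes w,\qquad\tau_u(v\otimes w)=(u+v)\otimes w.$$
These maps are well defined by (1). By (1) and associativity of $Q$,
$$\tau_u\tau_v=\tau_{u+v},\qquad\gamma\,\tau_u=\tau_u\,\gamma=\tau_{u\oplus\gamma}\quad(\gamma\in\Gamma).\tag{3}$$

If $\mathrm{Can}\in\Sigma$, then $\tau_u$ is injective. Indeed, it maps $W$ bijectively onto $u\otimes W$, and each $j\otimes W$ bijectively onto $(u+j)\otimes W$. These images are disjoint because, by $(\dagger)$, the elements $u$ and $u+j$ $(j\in J)$ lie in distinct orbits.

*Step 3: a set carrying both actions.* Define $M$-sets $X_t$ with $\Gamma$-subsets $Y_t$ recursively. Start with $X_0=\widetilde M$ and $Y_0=\varnothing$, and put
$$W_t=\widehat{X_t}\setminus\lambda(Y_t),\qquad X_{t+1}=J\times X_t^\infty,\qquad Y_{t+1}=J\times W_t=Q\otimes W_t.$$
Here $M$ acts on the second coordinate of $X_{t+1}$. Let $X$, $Y$, $W$ be the disjoint unions of the $X_t$, the $Y_t$ and the $W_t$, respectively. Then $Y=Q\otimes W$ and $Y\subseteq X$.

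Identify $\widehat{X_t}=W_t\sqcup\lambda(Y_t)$ with $W_t\sqcup Y_t$. The maps $\lambda$ then combine to an $A$-equivariant map
$$r:X\to W\sqcup Y.$$
This map is the identity on $Y$, and it is injective if $\mathrm{Can}\in\Sigma$.

Put $e(u)=\tau_ur:X\to Y\subseteq X$, and write $\ell_x$ for the action of $x\in M$ on $X$. From (3) and the properties of $r$ we obtain
$$e(u)e(v)=e(u+v),\qquad\ell_xe(u)=e(u)\ell_x=e(u\oplus h(x))\quad(x\in A).\tag{4}$$
Taking $x=1$ shows that $e(u)$ is $\mathbb Z$-equivariant.

*Step 4: the extension.* Let $\mathcal F=\{\ell_x:x\in S\}\cup e(Q)$. No member of $\mathcal F$ takes the value $0\in X_0$, and all members are injective if $\mathrm{Can}\in\Sigma$. By Lemma 8, $M'=\mathbb N\sqcup S(\mathcal F)$ satisfies $U_\Sigma$.

Since $\ell_x(0)=x\in X_0$, the map $x\mapsto\ell_x$ embeds $S$ in $S(\mathcal F)$. So $M'$ extends $M$. Since $e(u)(0)\notin X_0$, we have $e(u)\notin M$. Equation (4) gives additivity of $e$ and (2).

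It remains to show that $e$ is injective. We have $e(u)(0)=u\otimes w_0$, where $w_0=[nb]_n\in W_0$. If $x,y\in A$ and $x\cdot w_0=y\cdot w_0$, then $x+nb=y+nb$ for large $n$, so $h(x)=h(y)$. Thus $w_0$ has trivial stabilizer in $\Gamma$, and $u\otimes w_0$ determines $u$. ∎

## 5. Theorem 1 when $\Sigma\not\subseteq\{\mathrm{Can}\}$

**Proposition 12.** *Let $M=\mathbb N\sqcup S$ be an e.c. model of $U_\Sigma$. Let $\varphi(x)$ be a parameter-free existential formula that holds in $M$ at infinitely many standard elements. Then for every $a\in S$ there is $t\ge0$ with $M\models\varphi(s^{-t}a)$.*

*Proof.* *Normal form.* Over $B_0$, the formula $\varphi(x_0)$ is equivalent to a finite disjunction of formulas $\exists x_1\dots\exists x_r\,\chi$, where $\chi$ is a conjunction of conditions
$$x_i=0,\qquad x_i=\bar1,\qquad x_i+x_j=x_l,\qquad x_i=x_j,\qquad x_i\ne x_j.$$
To obtain this form, name all subterms by variables. Replace $px=y$ by $(x=0\wedge y=0)\vee sy=x$. Express $s$ as addition of a variable equal to $\bar1$. Then pass to disjunctive normal form.

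*Two solutions.* For each standard solution of $\varphi$, choose a disjunct and a witnessing tuple in $M$. Infinitely many of these tuples have the same $\chi$ and the same set of positions occupied by standard elements. By Dickson's lemma, there are two among them, $\bar u$ and $\bar v$, with $u_i\le v_i$ at every standard position and with $d=v_0-u_0>0$. Thus every pair $q_i=(u_i,v_i)$ belongs to
$$D=\{(m,n)\in\mathbb N^2:m\le n\}\ \cup\ (S\times S).$$
This set is closed under coordinatewise addition. We construct an additive map from $D$ into an extension of $M$ that takes $(q_0,\dots,q_r)$ to a new solution of $\chi$.

*Extrapolation.* By Lemma 10 and existential closedness, there is $b\in M$ with $db=s^{-u_0}a$. Necessarily $b\in S$. Let $A$, $\Gamma$ and $h$ be given by Lemma 11. For $k\ge0$, put $b_k=s^{-k}b\in A$, and define a homomorphism
$$\pi_k:\mathbb Z^2\to\Gamma,\qquad\pi_k(m,n)=m+(n-m)h(b_k)=m+(n-m)(h(b)-k).$$

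A nonzero pair $(m,n)$ lies in $\ker\pi_k$ for at most one $k$. If $m=n$, its image is $m\ne0$. Otherwise its images under $\pi_k$ and $\pi_{k'}$ differ by the integer $(n-m)(k'-k)$, which is nonzero for $k\ne k'$.

The set $S\times S$ is an admissible $\mathbb Z^2$-magma. Fix $k$ such that $\ker\pi_k$ contains none of the following finitely many elements:

- the nonzero differences $q_i-q_j$ with $q_i,q_j\in\mathbb N^2$;
- the nonzero $g\in\mathbb Z^2$ such that $q_i=q_j\oplus g$ for some $q_i,q_j\in S\times S$.

Let $Q$ be the quotient of $(S\times S)\times\Gamma$ by
$$(q\oplus g,\gamma)\sim(q,\pi_k(g)+\gamma)\qquad(g\in\mathbb Z^2).$$
By (1), coordinatewise addition descends to $Q$. The action of $\Gamma$ on the last coordinate is free, since the action of $\mathbb Z^2$ on $S\times S$ is free. So $Q$ is a $\Gamma$-magma.

It is admissible. The required identities pass to products and quotients, and the operation on the orbits of $Q$ is the same as that on the orbits of $S\times S$.

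The map $\rho:S\times S\to Q$, $\rho(q)=[q,0]$, is additive and satisfies $\rho(q\oplus g)=\rho(q)\oplus\pi_k(g)$. It identifies two elements only if they differ by an element of $\ker\pi_k$.

*The new solution.* Apply Lemma 11 to $Q$, obtaining $M'$ and $e$. Define $f:D\to M'$ by
$$f(m,n)=m+(n-m)b_k\quad(m\le n\text{ in }\mathbb N),\qquad f(q)=e(\rho(q))\quad(q\in S\times S).$$
On standard pairs, $f$ takes values in $A$ and $hf=\pi_k$.

The map $f$ is additive on standard pairs because $A$ is a commutative monoid. It is additive on $S\times S$ because $e$ and $\rho$ are. For a standard pair $g$ and $q\in S\times S$, we have $g+q=q+g=q\oplus g$, and (2) gives
$$f(q\oplus g)=e\bigl(\rho(q)\oplus h(f(g))\bigr)=f(g)+f(q)=f(q)+f(g).$$
Hence $f$ is additive on all of $D$. Also $f(0,0)=0$ and $f(1,1)=1$. Therefore $(f(q_0),\dots,f(q_r))$ satisfies all equations of $\chi$.

Suppose $x_i\ne x_j$ occurs in $\chi$, so that $q_i\ne q_j$. There are three cases.

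- If both pairs are standard, then $hf(q_i)\ne hf(q_j)$ by the choice of $k$.
- If both lie in $S\times S$, then $\rho(q_i)\ne\rho(q_j)$ by the choice of $k$, and $e$ is injective.
- Otherwise, exactly one of $f(q_i)$ and $f(q_j)$ lies in $M$.

So the inequations of $\chi$ hold as well. Finally,
$$f(q_0)=u_0+db_k=s^{u_0-dk}(db)=s^{-dk}a.$$
Thus $M'\models\varphi(s^{-dk}a)$. As $M$ is e.c., the same holds in $M$. ∎

**Proof of Theorem 1.** The case $\Sigma\subseteq\{\mathrm{Can}\}$ is Proposition 7. In the other case, let $M$ be e.c., and suppose that the existential formula $\varphi(x)$ holds at $0$ and is preserved by $s$ in $M$. Then it holds at all standard elements. For nonstandard $a$, Proposition 12 gives $\varphi(s^{-t}a)$ for some $t\ge0$, and hence $\varphi(a)$. So $M\models\mathrm I\exists_1^-$. The equivalences follow as explained in Section 2. ∎

## 6. Independence and separation

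**Proof of Corollary 2.** By Theorem 1, it suffices to give tails of countermodels satisfying the relevant $U_\Sigma$. In each tail, $s$ adds $1$ to the last coordinate.

1. Take $S=\mathbb Z$ with ordinary addition, and write $z^*$ for its elements. Then $nk^*+\overline{(m-n)k}=(mk)^*=mk^*$, but $k^*\ne\bar k$.

2. Take $S=\mathbb N_{>0}\times\mathbb Z$ with $(i,z)+(j,w)=(i+j,2z+w)$. The rows are equivariant and satisfy $(\dagger)$. At $x=(1,1)$ we have $x+(x+x)=(3,5)$ and $(x+x)+x=(3,7)$.

3. On $\mathbb Z/3$, the operation $r*r'=-r-r'$ is commutative, idempotent and cancellative. It is not associative, since $(0*0)*1\ne0*(0*1)$. Take $S=(\mathbb N_{>0},+)\times(\mathbb Z/3,*)\times(\mathbb Z,+)$. Pow holds in each factor, and the first factor ensures that each row avoids its own orbit.

4. Take the product of the free semigroup on two generators with $(\mathbb Z,+)$.

5. For $\Sigma=\{\mathrm{Com},\mathrm{Ass},\mathrm{Can}\}$, Shoenfield's theorem and Lemma 5 give $U_\Sigma\equiv B+\mathrm{IOpen}$. Theorem 1 then yields the conservation statement. For the unprovability, take $S=\mathbb N_{>0}\times\mathbb Q$ with coordinatewise addition. The elements $x=(1,\tfrac12)$ and $y=(1,0)$ satisfy $x+x=s(y+y)$. ∎

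**Proof of Theorem 3.** Put
$$\varphi(x):\quad\exists y\,(y+y=y\wedge y+x\ne x),$$
$$\sigma:\quad\forall x\,\bigl(x+x=x\wedge x\ne0\to\varphi(x)\bigr).$$
The sentence $\sigma$ is logically equivalent to a $\forall\exists$ sentence. The theory $B$ proves $\varphi(x)\to\varphi(sx)$, using the same witness. Any nonzero idempotent witnesses $\varphi(0)$. Hence $B$ and the induction axiom for $\varphi$ prove $\sigma$.

Let $M_1$ be the model in item 1 of the preceding proof. Hetzl and Vierling proved that $M_1\models(B+\mathrm{Com}+\mathrm{Ass})^R$ [HV, §4.3]. Its only idempotents are $0$ and $0^*$, and both satisfy $y+0^*=0^*$. So $\sigma$ fails in $M_1$ at $x=0^*$.

Now let $\mathcal D(\eta)$ consist of the axioms of $B$ and the three clauses
$$\eta+\eta=\eta,\qquad\eta\ne0,\qquad y+y\ne y\ \vee\ y+\eta=\eta.$$
This clause set contains $B$ and contradicts $\sigma$, so it is inconsistent with $\mathrm I\exists_1^-$. It holds in $M_1$ with $\eta=0^*$, and $M_1\models\varnothing^R$. ∎

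## 7. Clause set cycles: proof of Theorem 4

Let $T\supseteq B$, and let $\alpha(x)$ be open and $T$-inductive. Since $p0=0$ and $p^{i+1}sx=p^ix$, the formula $\bigwedge_{i\le j}\alpha(p^ix)$ is also $T$-inductive. Therefore
$$T_\eta\vdash\alpha(p^j\eta)\qquad\text{for all }j\ge0.\tag{5}$$

**Part (a).** By (5) and Lemma 5, $B_\eta$ proves all the listed instances. This gives one direction.

Conversely, suppose $B_\eta\vdash\theta(\eta)$. Existential inductive formulas are closed under conjunction, up to logical equivalence. By compactness, there is a single existential $B$-inductive $\varphi$ with $B\vdash\varphi(x)\to\theta(x)$.

Suppose that $N_1\models B$ has an element $a$ that satisfies the listed instances and $\neg\theta(a)$. Then $a$ is nonstandard, since $B\vdash\varphi(\bar n)$ for each $n$. By the instances of (P) and $(\mathrm N_k)$, the elements $p^ja$ and $s^ja$ form a free $\mathbb Z$-orbit $O$. By the instances of $(\mathrm V_k)$ and the recursion equation, $n+y=s^ny$ for all $n\in\mathbb N$ and $y\in O$.

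Let $N_2$ be a nonstandard model of the complete $L$-theory of $\mathbb N$, and let $c\in N_2$ be nonstandard. Then $N_2\models\varphi(c)$. Choose supports $F_1$ of $\neg\theta(a)$ and $F_2$ of $\varphi(c)$.

Form $N'=N_1\cup N_2$ by identifying the standard parts and identifying $s^za$ with $s^{z+k}c$ for all $z\in\mathbb Z$. Choose $k\ge0$ so large that $F_1$ and $F_2$ remain disjoint. The operations $s$ and $p$ agree on the overlap $\mathbb N\cup O$. Define addition as follows.

- If $x\in\mathbb N\cup F_i$ and $y\in N_i$, use the sum $x+y$ of $N_i$.
- In all remaining cases, put $x+y=s^yx$ if $y\in\mathbb N$, and $x+y=y$ otherwise.

The prescriptions for $i=1$ and $i=2$ overlap only when $x\in\mathbb N$ and $y\in\mathbb N\cup O$. There they agree.

Each of the sets $\mathbb N$, $O$ and $N_i\setminus(\mathbb N\cup O)$ is closed under $s$. So $x+y$ and $x+sy$ are always defined by the same prescription, and it follows that $N'\models B$. By (S), $N'\models\varphi(c)\wedge\neg\theta(s^kc)$. This contradicts the choice of $\varphi$ and proves the criterion.

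For Conjecture V, take $\mathbb N\sqcup O\sqcup O'$, where $O$ and $O'$ are free orbits of elements $a$ and $a'$. For $n\in\mathbb N$ and $z\in\mathbb Z$, define
$$x+n=s^nx,\qquad x+s^za'=s^{z+1}a',\qquad x+s^za=\begin{cases}s^{x+z}a&x\in\mathbb N,\\ s^za'&x\notin\mathbb N.\end{cases}$$
With $\eta=a$, this is a model of $B$ and of all the listed instances. But $a+a=a'$, whereas $0+(a+a)=sa'\ne a'$.

**Part (b).** If $(B+\Sigma)_\eta\vdash\theta(\eta)$, then $B+\Sigma+\mathrm I\exists_1^-\vdash\theta(\eta)$. Since $\eta$ does not occur in the latter theory, it proves $\theta(x)$. Theorem 1 gives $U_\Sigma\vdash\theta(x)$.

Conversely, let $M\models(B+\Sigma)_\eta$ and $a=\eta^M$. It suffices to find a substructure of $M$ that contains $a$ and satisfies $U_\Sigma$. If $a$ is standard, take $\mathbb N$. Otherwise put $a_j=p^ja$.

The theory $B+\Sigma$ proves Suc and $i(sx)=s^i(ix)$. Hence (P), the equations of Pow, and the formulas
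$$s^k(ix)\ne ix\quad(k\ge1),\qquad\bar k+ix=s^k(ix)\quad(k\ge0)$$
are all $(B+\Sigma)$-inductive. By (5), they hold at every $a_j$. In particular, $a_j=sa_{j+1}$ and $ia_j=s^i(ia_{j+1})$. Put
$$A_j=\mathbb N\cup\{s^n(ia_j):n\ge0,\ i\ge1\}.$$
By Suc and the formulas just listed, $A_j$ is closed under $s$ and $+$, is a commutative monoid, and satisfies $(\mathrm N_k)$ and $(\mathrm V_k)$. Moreover, $A_j\subseteq A_{j+1}$, and every nonzero element of $A_j$ is the successor of an element of $A_{j+1}$.

Thus $\bigcup_jA_j$ is a substructure satisfying $B_0+\mathrm{Pow}$. It inherits the universal laws $\Sigma$ from $M$, so it satisfies $U_\Sigma$. ∎
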